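\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{d-1}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\W}{{\mathsf W}}
\newcommand{\Es}{{\mathsf E_\star}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title{Nonlinear diffusions: how much the delay of\\ best matching Barenblatt profiles varies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Dolbeault and G.~Toscani proved that the delay of the best matching Barenblatt profile is monotone along the flow of $\partial_tu=\Delta u^p$ in $\R^d$ if $p\ge1-1/d$. We determine its variation on every time interval, up to factors which depend only on $d$ and $p$. The result holds for all initial data with finite second moment, in the whole range $p>d/(d+2)$, $p\ne1$. The variation is given by the Moreau--Yosida envelope of the relative entropy in the Wasserstein metric, with an explicit additional term at large times in the porous medium case. In the fast diffusion case, the total variation of the delay is equivalent to the squared Wasserstein distance from the initial datum to its best matching profile, even when the entropy is not displacement convex. When it is, we also find the optimal upper bound.

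\medskip\noindent\textbf{Keywords} Nonlinear diffusion equations $\cdot$ Second moment $\cdot$ Best matching Barenblatt profiles $\cdot$ Delay $\cdot$ Wasserstein distance $\cdot$ Stability

\smallskip\noindent\textbf{Mathematics Subject Classification} 35K55 $\cdot$ 35K65 $\cdot$ 35B40 $\cdot$ 49Q22
\end{abstract}

\section{Introduction}

Let $u$ be the solution in $\R^d$, $d\ge1$, of
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}=\Delta u^p\,,\qquad p>\frac d{d+2}\,,\quad p\neq1\,,
\end{equation}
with an initial datum $u_0\ge0$ which satisfies
\begin{equation}\label{data}
\int u_0=1\,,\qquad\int|x|^2u_0<+\infty\,.
\end{equation}
Integrals are taken on $\R^d$ unless otherwise specified. With $\eta:=d\,(1-p)$ and $\mu:=2-\eta$, the Barenblatt solution of unit mass is
\[
\U^t(x):=(\mu t)^{-d/\mu}\,\B\big((\mu t)^{-1/\mu}x\big)\,,\qquad\B:=P_+^{1/(p-1)}\,,\qquad P(x):=P_0+\frac{1-p}{2p}\,|x|^2\,,
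\]
where $P_0>0$ is fixed by $\int\B=1$. The lower bound on $p$ in~\eqref{eq} is exactly the condition under which $\B$ has a finite second moment.

Among the functions $\U^a$, $a>0$, the closest one to $u(t)$ in relative entropy is the one with the same second moment~\cite{DT11}. This \emph{best matching Barenblatt profile} is $\U^{t+\tau(t)}$, where the \emph{delay} $\tau$ is given by
\[
\tau(t):=\left(\frac{\Theta(t)}{\Theta_\star}\right)^{\mu/2}-t\,,\qquad\Theta(t):=\frac1d\int|x|^2u(t)\,,\qquad\Theta_\star:=\frac1d\int|x|^2\,\U^1\,.
\]
The main result of J.~Dolbeault and G.~Toscani in~\cite[Theorem~3]{DT} states that $\tau$ is nondecreasing if $p>1$ and nonincreasing if $1-\frac1d\le p<1$. The delay is constant for a Barenblatt solution, so its variation should measure a distance from $u_0$ to the Barenblatt profiles. A lower bound in this spirit is given in~\cite[Theorem~6]{DT}. It has the Fisher information of $u_0$ in the denominator, and it gives no information when this quantity is infinite.

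Our purpose is to identify the distance which is measured. Theorem~\ref{T1} gives matching upper and lower bounds for $\tau(t)-\tau(0)$ in terms of $u_0$, for all times, all exponents in~\eqref{eq} and all data satisfying~\eqref{data}. The sign of $\tau(t)-\tau(0)$ is easily extended to $p<1-\frac1d$ by the identities of~\cite{DT11,DT}; the new point is its size. Theorem~\ref{T2} describes the total variation in the fast diffusion case.

In self-similar variables, the variation of the delay is equivalent to a weighted time integral of the relative entropy. For short times and $p\ge1-\frac1d$, the classical evolution variational inequality bounds this integral from above. The first part of our work is to reverse that bound, which we do by letting a $C^{1,1}$ transport potential evolve under the linearized flow. The second part is to prove the upper bound for $p<1-\frac1d$, where the entropy is not even displacement semiconvex~\cite{MS}. For this we mix the solution with a large proportion of the Barenblatt profile before measuring distances. The third part deals with large times.

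\medskip We end this introduction with some references. The growth of the second moment was studied in~\cite{T05}, and delays were discovered in~\cite{DT15}, for $1-\frac1d<p<1$. Entropy methods for~\eqref{eq} were developed in~\cite{CT,DD,Otto}, and the gradient flow point of view in~\cite{McCann,Otto,AGS}. For the linearized problem we rely on~\cite{BBDGV} if $p<1$ and on~\cite{Seis} if $p>1$. In the latter case, the effect of the first eigenmodes on compactly supported solutions close to $\B$ is described in~\cite{Seis2}. Lemma~\ref{L:dual} is a variant of the inequality between Wasserstein and Zolotarev distances due to E.~Rio~\cite{Rio} if $d=1$ and to K.~Bo{\l}botowski and G.~Bouchitt\'e~\cite{BB} in general. The use of the Monge--Amp\`ere equation in Section~\ref{S:upper} follows~\cite{Otto,CNV}.

\section{Definitions, main results and consequences}

We write $A\lesssim B$ if $A\le C\,B$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Unless otherwise stated, the positive constants $c$, $C$ depend only on $d$ and $p$. We set $\jx:=\sqrt{1+|x|^2}$ and $\tau_0:=\tau(0)$, and we denote by $W_2$ the quadratic Wasserstein distance. The \emph{relative entropy} of a probability density $v$ with finite second moment is
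\[
\F[v\,|\,\U^a]:=\frac1{p-1}\int\big(v^p-(\U^a)^p\big)+\frac1{2\mu a}\int|x|^2\,(v-\U^a)\in[0,+\infty]\,.
\]
Its \emph{Moreau--Yosida envelope} at $u_0$ is
\[
\M(t):=\inf_v\Big\{W_2^2(u_0,v)+t\,\F[v\,|\,\U^{\tau_0}]\Big\}\,,
\]
where the infimum is taken over all such densities.

If $p>1$, let $\lambda=\lambda(t)$ be the radius of the support of $\U^{t+\tau_0}$. Let $\mathcal H$ be the union, over the degrees $1\le l\le\mu/2$, of $\mathrm L^2(\Sph)$-orthonormal bases of the homogeneous harmonic polynomials of degree~$l$. We define
\[
\N(t):=\frac1{\lambda^2}\int(|x|-\lambda)_+^2\,u_0+\sum_{H\in\mathcal H}\left(\int_{|x|<2\lambda}H(x/\lambda)\,u_0\right)^2\,.
\]
If $p<1$, the support is $\R^d$ and we set $\N:=0$. Neither $\M$ nor $\N$ requires solving~\eqref{eq}.

\begin{thm}\label{T1}
Assume that $d\ge1$, $p>\frac d{d+2}$ and $p\ne1$. For any $u_0$ satisfying~\eqref{data} and any $t>0$,
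\begin{equation}\label{main}
\frac{\tau(t)-\tau_0}{p-1}\;\asymp\;\frac{\tau_0}{\Theta(0)}\,\M(t)+\int_0^t\N(t')\,dt'\,.
\end{equation}
If $t\le\tau_0$, the integral can be omitted. If $t\ge\tau_0$, then $\M(t)\asymp W_2^2(u_0,\U^{\tau_0})$.
\end{thm}

The delay of the solution with initial datum $u(t_1)$ is $t\mapsto t_1+\tau(t_1+t)$. Hence~\eqref{main} describes every increment of $\tau$, and in particular it contains the monotonicity. In the fast diffusion case, it takes a simple form as $t\to+\infty$.

\begin{thm}\label{T2}
Assume that $\frac d{d+2}<p<1$ and let $\tau_\infty:=\lim_{t\to+\infty}\tau(t)$. Then
\begin{equation}\label{total}
\frac{\tau_0-\tau_\infty}{\tau_0}\asymp\frac{W_2^2(u_0,\U^{\tau_0})}{\Theta(0)}\,.
\end{equation}
If moreover $p\ge1-\frac1d$, then
\begin{equation}\label{sharp}
\tau_\infty\ge\tau_0\left(1-\frac{W_2^2(u_0,\U^{\tau_0})}{2\,d\,\Theta(0)}\right)^\mu\,,
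\end{equation}
with equality for all translated Barenblatt profiles $u_0=\U^a(\cdot-x_0)$.
\end{thm}

With $u(t)$ as initial datum, these results give
\begin{equation}\label{cons}
\frac{W_2^2\big(u(t),\U^{t+\tau(t)}\big)}{\big(t+\tau(t)\big)^{2/\mu-1}}\asymp
\begin{cases}
\tau(t)-\tau_\infty&\text{if }p<1\,,\\[2pt]
\tau\big(2t+\tau(t)\big)-\tau(t)&\text{if }p>1\,.
\end{cases}
\end{equation}
Thus the single function $t\mapsto\Theta(t)$ determines, up to constants, the Wasserstein distance from the solution to its best matching profile at every time.

\section{The second moment and the relative entropy}

In this section we express the delay in terms of the entropy and prove two duality lemmas.

\subsection{A preliminary computation}

We use the $\mathrm L^1$ theory of~\eqref{eq}, see~\cite{HP,V06,V07}. Mass is conserved, the comparison principle holds, and $u(t)\lesssim t^{-d/\mu}$. Solutions are smooth and positive for $t>0$ if $p<1$, and bounded solutions satisfy interior H\"older estimates if $p>1$.

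We have $u^p\in\mathrm L^1((0,T)\times\R^d)$ for any $T>0$. If $p>1$, this follows from the $\mathrm L^\infty$ bound. If $p<1$, take $\phi=\jx^2\chi(x/n)^{2/(1-p)}$ with a smooth cutoff function $\chi$. H\"older's inequality gives $\frac d{dt}\int\phi\,u\lesssim(\int\phi\,u)^p$ uniformly in $n$, and also $\int u^p\lesssim(\int\jx^2u)^p$. In both cases $\Theta$ is therefore locally bounded. By truncation, the weak formulation holds for all functions $\phi$ which are locally Lipschitz in time and locally $C^{1,1}$ in space, and such that $\jx^{-2}(|\phi|+|\partial_t\phi|)+\jx^{-1}|\nabla\phi|+|\Delta\phi|$ is bounded. We call them \emph{test functions}.

In the self-similar variables given by $u(t,x)=e^{-ds}\rho_s(e^{-s}x)$ and $e^{\mu s}=1+\mu t$, the equation reads
\[
\partial_s\rho=\Delta\rho^p+\nabla\cdot(x\rho)\,,\qquad\rho_0=u_0\,.
\]
The times $t$ and $s$ are always related in this way. We have $\nabla\B^p=-x\,\B$, so that $\Es:=\int\B^p=\frac1d\int|x|^2\B$. Let $\Omega:=\{P>0\}$. This is $\R^d$ if $p<1$, and a ball of radius $R$ if $p>1$. We write
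\[
\F[v]:=\F[v\,|\,\B]=\int f(v)\,,\qquad f(v):=\frac{v^p-\B^p-p\,P\,(v-\B)}{p-1}\ge0\,,
\]
and we shall use the elementary bounds
\begin{equation}\label{f}
\begin{gathered}
f(v)\gtrsim\B^p\ \text{ where }v<\B/2\,,\qquad f(v)\gtrsim v^p+|P|\,v\ \text{ outside }\Omega\,,\\
f(v)\asymp P\,\frac{(v-\B)^2}{v+\B}\quad\text{if }p<1\,.
\end{gathered}
\end{equation}
The linearized operator and the associated Hilbert norm are
\[
\LL\phi:=p\,P_+\,\Delta\phi-x\cdot\nabla\phi\,,\qquad\|\phi\|^2:=\int_\Omega\phi^2\,\B^{2-p}\,.
\]
In $\Omega$ we have $\LL\phi=p\,\B^{p-2}\,\nabla\cdot(\B\,\nabla\phi)$. Since $|\rho^p-\B^p-p\,P_+(\rho-\B)|\le|p-1|\,f(\rho)$, any test function satisfies
\begin{equation}\label{weak}
\left|\frac d{ds}\int\phi\,(\rho_s-\B)-\int(\partial_s\phi+\LL\phi)\,(\rho_s-\B)\right|\le|p-1|\,\|\Delta\phi\|_\infty\,\F[\rho_s]\,.
\end{equation}

Let us define
\[
k(s):=\frac{\int|x|^2\rho_s}{d\,\Es}-1\,,\qquad\D(s):=\int_0^se^{\mu r}\,\F[\rho_r]\,dr\,,\qquad\W(s):=W_2(\rho_s,\B)\,.
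\]
As in~\cite{DT15}, the identities $\frac d{ds}\int|x|^2\rho=2d\int\rho^p-2\int|x|^2\rho$ and
\begin{equation}\label{Fk}
(1-p)\,\F[\rho_s]=\Es\Big(1+\frac\eta2\,k(s)\Big)-\int\rho_s^p\,,
\end{equation}
together with the definition of $\tau$, give
\begin{equation}\label{k}
e^{\mu s}k(s)=k(0)+\frac{2\,(p-1)}\Es\,\D(s)\,,\qquad\mu\,\tau(t)-1=e^{\mu s}\Big(\big(1+k(s)\big)^{\mu/2}-1\Big)\,.
\end{equation}

If $p\ge1-\frac1d$, then $\F$ is $1$-displacement convex and $\rho$ is its gradient flow; see~\cite{McCann,Otto} and~\cite[Chapter~11]{AGS}. This yields the \emph{evolution variational inequality} and the \emph{transport inequality}
\begin{equation}\label{EVI}
\frac d{ds}W_2^2(\rho_s,v)+W_2^2(\rho_s,v)+2\,\F[\rho_s]\le2\,\F[v]\,,\qquad W_2^2(v,\B)\le2\,\F[v]\,.
\end{equation}
With $v=\B$ we obtain, in this range of $p$,
\begin{equation}\label{EVI2}
\W(s)\le e^{-s}\,\W(0)\,,\qquad2\,\D(s)\le\W(0)^2+(\mu-1)\int_0^se^{\mu r}\,\W(r)^2\,dr\,.
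\end{equation}

Our statements are invariant under the scalings $u\mapsto a^d\,u(a^\mu t,a\,x)$. \emph{Unless otherwise stated, we assume from now on that $\tau_0=1/\mu$}, that is, $\U^{\tau_0}=\B$ and $k(0)=0$. The time $t=\tau_0$ then corresponds to $s_1:=\mu^{-1}\log2$. The second moment of $\rho_s$ is bounded by a constant, because of~\eqref{k} if $p<1$ and of~\eqref{EVI2} if $p>1$. Hence~\eqref{k} shows that
\begin{equation}\label{tauD}
\frac{\tau(t)-\tau_0}{p-1}\asymp\D(s)\qquad\forall\,t>0\,.
\end{equation}

\subsection{Two duality lemmas}

\begin{lem}\label{L:dual}
Let $v_1$, $v_2$ be probability densities with finite second moments. There is a function $h$ with a $2$-Lipschitz gradient such that
\[
W_2^2(v_1,v_2)\le2\int h\,(v_1-v_2)\quad\text{and}\quad\int|\nabla h|^2\,v_2\le4\,W_2^2(v_1,v_2)\,.
\]
In particular, $|\nabla h(0)|$ is bounded in terms of the two second moments.
\end{lem}

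\begin{proof}
We use Minty's parametrization~\cite{Minty}. An optimal plan is concentrated on the set of pairs $(x,y)$ with $y\in\partial\varphi(x)$, for some lower semicontinuous convex function $\varphi$. The function $e(w):=\min_z\{\varphi(z)+\frac12|w-z|^2\}$ satisfies $0\le\mathrm D^2e\le\mathrm{Id}$, and $\nabla e(x+y)=y$ for such pairs. Let $h(w):=|w|^2-e(2w)$. Then $\nabla h$ is $2$-Lipschitz and $\nabla h(\frac{x+y}2)=x-y$. Therefore $|\nabla h(y)|\le2\,|x-y|$ and
\[
h(x)-h(y)\ge|x-y|^2\int_{-1/2}^{1/2}(1-2|\theta|)\,d\theta=\frac12\,|x-y|^2\,.
\]
It remains to integrate with respect to the plan.
\end{proof}

If $p<1$, we say that $\psi$ is \emph{$L$-admissible} when $|\psi|\le L\,P$. If $p>1$, we require instead that $|\psi|\le L$ and $|\psi(\xi\omega)-\psi(R\omega)|\le L\,|\xi-R|$ for all $\xi\ge0$ and $\omega\in\Sph$.

\begin{lem}\label{L:Young}
There are constants $\Lambda_0$ and $C$, depending on $d$, $p$ and $L$, such that for any $L$-admissible function $\psi$, any probability density $v$ with finite second moment and any $\Lambda\ge\Lambda_0$,
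\[
\left|\int\psi\,(v-\B)\right|\le\Lambda\,\F[v]+\frac C\Lambda\,\|\psi\|^2\,.
\]
\end{lem}

\begin{proof}
Let $p':=p/(p-1)$ and $w:=\pm\psi/\Lambda$. If $p<1$, then $|w/p'|\le P/2$ for $\Lambda$ large. In both cases, a maximization in $v$ shows that
\[
w\,(v-\B)-f(v)\le f^*(w):=(P+w/p')_+^{p'}-P_+^{p'}-w\,\B\,.
\]
We need to check that $\int f^*(w)\le C\Lambda^{-2}\|\psi\|^2$. On the set where $|w/p'|\le|P|/2$, we have $f^*(w)\le C\,w^2\B^{2-p}$ in $\Omega$ by Taylor's formula, and $f^*(w)=0$ outside $\Omega$. This settles the case $p<1$.

If $p>1$, we have $f^*(w)\le C\,|w|^{p'}$ on the remaining set. Fix $\omega$ and let $b:=|\psi(R\omega)|$. Since $|P(\xi\omega)|\ge c\,|\xi-R|$, a point $\xi\omega$ of this set satisfies $|\xi-R|\le C\,b/\Lambda$ and $|\psi|\le2b$ when $\Lambda$ is large. The contribution of the ray is thus at most $C\,(b/\Lambda)^{p'+1}\le C\Lambda^{-2}b^{p'+1}$. On the other hand, $|\psi|\ge b/2$ for $0<R-\xi<c\,b$, so that $\int_0^R\psi^2P^{p'-2}\xi^{d-1}d\xi\ge c\,b^{p'+1}$. We conclude by integrating in $\omega$.
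\end{proof}

As a first consequence, we have in the whole range of $p$
\begin{equation}\label{Tal}
\W(s)^2\lesssim\F[\rho_s]\,.
\end{equation}
By~\eqref{EVI}, only the case $p<1-\frac1d$ requires a proof. Take $h$ from Lemma~\ref{L:dual} for the pair $(\rho_s,\B)$, normalized by $\int h\,\B^{2-p}=0$. Then $|h|\lesssim P$. The Hardy--Poincar\'e inequality of~\cite{BBDGV} states that $\|h\|^2\lesssim\int|\nabla h|^2\B$ under this normalization. Lemma~\ref{L:Young} gives $\frac12\W^2\le\Lambda\,\F[\rho_s]+C\,\W^2/\Lambda$, and we choose $\Lambda$ large.

\section{A lower bound on the integral of the entropy}

The goal of this section is to show that the solution cannot move without a corresponding growth of~$\D$.

\begin{prop}\label{P:lower}
For any $s\in(0,s_1]$, we have $W_2^2(\rho_0,\rho_s)\lesssim\D(s)+s\,\F[\rho_s]$.
\end{prop}

\subsection{The linearized flow}

\begin{lem}\label{L:flow}
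Let $h\in C_c^\infty(\R^d)$ satisfy $|h(0)|+|\nabla h(0)|+\|\mathrm D^2h\|_\infty\le L$. If $p>1$, assume that $h$ is a polynomial near $\overline\Omega$. There are a test function $(h_r)_{0\le r\le s_1}$ with $h_0=h$ and $C$-admissible functions $\psi_r$ such that
\begin{equation}\label{flow1}
|\Delta h_r|\le C\,,\qquad|\partial_rh_r-\psi_r|+|\LL h_r-\psi_r|\le C\,|P|\,\mathbf 1_{\R^d\setminus\Omega}\,,
\end{equation}
and, for any $s\le s_1$,
\begin{equation}\label{flow2}
\int_0^s\|\psi_r\|^2\,dr\le C\int_\Omega\min\big\{|\nabla h|^2,\,s\,P\big\}\,\B\,.
\end{equation}
Here and in the proof, constants depend only on $d$, $p$ and $L$.
\end{lem}

\begin{proof}
In $\Omega$ we solve $\partial_rh_r=\LL h_r=:\psi_r$, and we use the commutation rule
\begin{equation}\label{comm}
\Delta\,\LL=\big(p\,P\,\Delta-(2p-1)\,x\cdot\nabla-\mu\big)\,\Delta\,.
\end{equation}

1) \emph{The case $p<1$.} Let $h_r(x):=\mathbb E\,h(X_r)$, where $X$ is the diffusion process with generator $\LL$ started at $x$. The derivatives of its coefficients $-x$ and $\sqrt{2pP}$ are bounded at every positive order. Hence $h_r$ and $\psi_r=\mathbb E\,(\LL h)(X_r)$ have bounded derivatives of all orders for $r\le s_1$, see~\cite{Kunita}. By~\eqref{comm} and the maximum principle for bounded solutions, $|\Delta h_r|\le\|\Delta h\|_\infty$. Since $|\LL h|\le CP$ and $\LL P\le CP$, we also get $|\psi_r|\le CP$.

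\smallskip
2) \emph{The case $p>1$.} On $\overline\Omega$, the operator $\LL$ preserves the polynomials of degree at most $n$, for each $n$. This defines $h_r$ on $\overline\Omega$ as a polynomial. For $b>0$, the operator $\partial_r-pP\Delta+b\,x\cdot\nabla$ satisfies the maximum principle on $\overline\Omega$ without any boundary condition, because $P=0$ and the radial derivative is nonnegative at a boundary maximum. The spherical Laplacian $\Delta_{\mathbb S}:=\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2$ commutes with $\LL$. Together with~\eqref{comm}, this shows that $h_r$, $\psi_r$, $\Delta_{\mathbb S}h_r$ and $\Delta h_r$ are bounded by $C$ on $\overline\Omega$. With $\xi=|x|$, so are
\[
\xi\,\partial_\xi h_r=pP\,\Delta h_r-\psi_r\quad\text{and}\quad\partial_\xi^2h_r=\Delta h_r-\frac{d-1}\xi\,\partial_\xi h_r-\frac1{\xi^2}\,\Delta_{\mathbb S}h_r
\]
for $R/2\le\xi\le R$. It follows that $|\psi_r(\xi\omega)-\psi_r(R\omega)|\le C\,(R-\xi)$ in $\Omega$. We set $\psi_r(\xi\omega):=\psi_r(R\omega)$ for $\xi>R$, so that $\psi_r$ is $C$-admissible.

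We extend $h_r$ by reflection. Let $g_r:=h_r-h$ in $\overline\Omega$, and let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[R/4,+\infty)$. For $z>0$, we define
\[
h_r\big((R+z)\,\omega\big):=h\big((R+z)\,\omega\big)+\chi(z)\,\Big[3\,g_r\big((R-z)\,\omega\big)-2\,g_r\big((R-2z)\,\omega\big)\Big]\,.
\]
Values and first derivatives match on $\partial\Omega$, and the above bounds give $|\partial_\xi^2h_r|+|\Delta h_r|\le C$ outside $\Omega$. There, both $\partial_rh_r$ and $\LL h_r=-\xi\,\partial_\xi h_r$ differ from $\psi_r(R\omega)$ by at most $C\,(z+z^2)\le C\,|P|$. This proves~\eqref{flow1}.

\smallskip
3) \emph{Proof of~\eqref{flow2}.} All integrals are now on $\Omega$. For a Lipschitz vector field $V$, we have
\[
\frac12\frac d{dr}\int|\nabla h_r-V|^2\,\B=-\frac1p\,\|\psi_r\|^2+\int\psi_r\,\Big(\B\,\nabla\cdot V-\frac1p\,\B^{2-p}\,x\cdot V\Big)\,.
\]
Moreover,
\[
\int|x|^2|V|^2\B^{2-p}=-p\int|V|^2\,x\cdot\nabla\B\le p\,d\int|V|^2\B+2p\int|x|\,|V|\,|\mathrm DV|\,\B\,.
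\]
Young's inequality, applied to each of these two formulas, gives
\begin{equation}\label{energy}
\int_0^s\|\psi_r\|^2\,dr\lesssim\int|\nabla h-V|^2\,\B+s\int|V|^2\,\B+s\int|\mathrm DV|^2\,P\,\B\,.
\end{equation}
Let $G:=|\nabla h|$ and $\ell:=\sqrt{s\,(P+s)}$, and choose $V:=(1-\ell/G)_+\nabla h$. Since $|\nabla\ell|\le C$, we have $|\mathrm DV|\le C\,\mathbf 1_{G>\ell}$ almost everywhere. Hence the last term of~\eqref{energy} is bounded as required. The first two are at most
\[
\int\min\{G,\ell\}^2\,\B+s\int G^2\,\B\,.
\]
If $p<1$, then $\ell^2\lesssim sP$ and $G^2\lesssim P$, and~\eqref{flow2} follows.

If $p>1$, we use the fact that
\begin{equation}\label{ray}
\int g^2\,\B\lesssim\int\min\{g,P\}^2\,\B\qquad\text{if }g\ge0\text{ and }\|g\|_{\mathrm W^{1,\infty}(\Omega)}\le C\,.
\end{equation}
To prove it, fix a ray and let $b:=g(R\omega)$ and $z:=R-\xi\asymp P$. Let $c$ be small. If $z\ge c\,b$, then $g\lesssim P$. If $z<c\,b$, then $g\asymp b$ and $\min\{g,P\}\asymp z$, and the integrals of $b^2z^{1/(p-1)}$ and $z^{2+1/(p-1)}$ on $(0,c\,b)$ are comparable. We now apply~\eqref{ray} to $g=\min\{G,\ell\}$ and to $g=G$. Since $\min\{\ell,P\}^2\le2sP$ and $sP^2\lesssim sP$, we obtain~\eqref{flow2}.
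\end{proof}

\subsection{Proof of Proposition~\ref{P:lower}}

Let $h$ be as in Lemma~\ref{L:flow}. We apply~\eqref{weak} on $[0,s]$ to $\phi(r,\cdot):=h_{\min\{r,\,s-r\}}$, which is equal to $h$ at both ends. In $\Omega$, the function $\partial_r\phi+\LL\phi$ is equal to $2\psi_r$ if $r<s/2$ and to $0$ if $r>s/2$. Outside $\Omega$, the same is true up to an error $C\,|P|$, whose contribution is bounded by $C\,\F[\rho_r]$ according to~\eqref{f}. By Lemma~\ref{L:Young} and~\eqref{flow2}, we obtain for all large $\Lambda$
\begin{equation}\label{key}
\int h\,(\rho_0-\rho_s)\le C\,\Lambda\,\D(s)+\frac C\Lambda\int_\Omega\min\big\{|\nabla h|^2,\,s\,P\big\}\,\B\,.
\end{equation}

Now let $h$ be given by Lemma~\ref{L:dual} for the pair $(\rho_0,\rho_s)$, with $h(0)=0$. By truncation, mollification and polynomial approximation in $C^2$ near $\overline\Omega$, it is the limit in $C^1_{\rm loc}$ of functions which satisfy the assumptions of Lemma~\ref{L:flow} with $L\lesssim1$. So~\eqref{key} holds for this $h$, by dominated convergence. By~\eqref{f},
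\[
\int_\Omega\min\big\{|\nabla h|^2,\,s\,P\big\}\,\B\le2\int|\nabla h|^2\rho_s+s\int_{\rho_s<\B/2}\B^p\le8\,W_2^2(\rho_0,\rho_s)+C\,s\,\F[\rho_s]\,.
\]
The left-hand side of~\eqref{key} is at least $\frac12W_2^2(\rho_0,\rho_s)$, and we conclude by taking $\Lambda$ large.\qed

\section{An upper bound without displacement convexity}\label{S:upper}

We now turn to the converse estimate.

\begin{prop}\label{P:upper}
For any $s\in(0,s_1]$ and any probability density $v$ with finite second moment, we have $\D(s)\lesssim W_2^2(\rho_0,v)+s\,\F[v]$.
\end{prop}

If $p\ge1-\frac1d$, this follows from~\eqref{EVI}. In the rest of this section we assume that $\frac d{d+2}<p<1-\frac1d$, so that $d\ge3$ and $p>\frac12$.

\subsection{The region of high density}

\begin{lem}\label{L:high}
There is a constant $K=K(d,p)\ge2$ such that, for $s$ and $v$ as above,
\[
\int_0^s\!\int_{\rho_r>K\B}P\,\rho_r\,dx\,dr\lesssim W_2^2(\rho_0,v)+s\,\F[v]\,.
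\]
\end{lem}

\begin{proof}
Let $\pi$ be an optimal plan between $u_0(x)$ and $v(y)$. For $0<t\le1/\mu$, let
\[
A_t:=\Big\{(x,y)\,:\,|x-y|\le\tfrac1{10}\sqrt{\mu t}\,\jx\,,\ v(y)\le2\,\B(y)\Big\}\,.
\]
Fix $t$, and let $n_0\le u_0$ be the first marginal of the restriction of $\pi$ to $A_t$. Denote by $w_1\le w_2$ the solutions to~\eqref{eq} with initial data $\B+n_0$ and $\B+u_0$.

The local estimate of M.A.~Herrero and M.~Pierre~\cite[Theorem~2.2]{HP} states that, for any $x_0\in\R^d$ and $\ell>0$,
\[
w_1(t,x_0)\lesssim t^{-d/\mu}\left(\int_{|x-x_0|<\ell}w_1(0)\right)^{2/\mu}+\left(\frac t{\ell^2}\right)^{1/(1-p)}\,.
\]
Take $\ell:=\frac1{10}\sqrt{\mu t}\,\langle x_0\rangle$. If $|x-x_0|<\ell$ and $(x,y)\in A_t$, then $|y-x_0|\le3\ell$, and $\B\asymp\B(x_0)$ on this larger ball. The integral is therefore at most $C\,\ell^d\,\B(x_0)$. Since $\ell^2\asymp t\,\B(x_0)^{p-1}$, we find that $w_1(t)\le C_1\B$ with $C_1=C_1(d,p)$.

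By comparison with the Barenblatt solution, $w_1\gtrsim\B$ on the time interval $[0,t]$. On this interval, the concavity of $w\mapsto w^p$ gives
\[
\frac d{dt'}\int P\,(w_2-w_1)=\frac\eta p\int(w_2^p-w_1^p)\lesssim\int P\,(w_2-w_1)\,.
\]
Since $u\le w_2$, we deduce that $\int P\,(u(t)-C_1\B)_+\lesssim\int P\,(u_0-n_0)$. If $r\le s_1$ is the self-similar time which corresponds to $t$, then for $K$ large enough
\[
\int_{\rho_r>K\B}P\,\rho_r\le2\int P\,\big(\rho_r-\tfrac K2\,\B\big)_+\lesssim\int_{A_t^c}P(x)\,d\pi\,.
\]
We integrate in $r\in(0,s)$. As $t\ge r$, the first condition in $A_t$ fails only if $r\lesssim|x-y|^2/P(x)$, which contributes at most $C\,W_2^2(\rho_0,v)$. For the second condition, we use $P(x)\lesssim P(y)+|x-y|^2$ and the bound $\int_{v>2\B}P\,v\lesssim\F[v]$, which follows from~\eqref{f}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:upper}}

For some $\varepsilon=\varepsilon(d,p)\in(0,\frac12)$ to be chosen, we consider
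\[
\sigma_s:=(1-\varepsilon)\,\B+\varepsilon\,\rho_s\,,\qquad\bar\sigma:=(1-\varepsilon)\,\B+\varepsilon\,v\,,\qquad\mathsf Z(s):=W_2^2(\sigma_s,\bar\sigma)\,.
\]
Notice that $\mathsf Z(0)\le W_2^2(\rho_0,v)$.

\smallskip
1) \emph{The derivative of $\mathsf Z$.} For a cutoff function $\chi$ with $|\nabla\chi|\lesssim\jx^{-1}$, we have
\[
\frac d{dt}\int\chi^2u^p\ge\frac{1-p}2\int\chi^2\,\frac{|\nabla u^p|^2}u-C\int\frac{u^{2p-1}}{\jx^2}\,,\qquad\frac{u^{2p-1}}{\jx^2}\le u^p+\jx^{-\frac{2p}{1-p}}\,.
\]
Hence $\int|\nabla\rho^p+x\rho|^2/\rho$ is integrable on $(0,s_1)$. By~\cite[Theorems~8.3.1 and~8.4.7]{AGS}, $\mathsf Z$ is absolutely continuous, and for almost every $s$
\[
\frac{\mathsf Z'}{2\varepsilon}=-\int(x-T)\cdot(\nabla\rho^p+x\rho)\,,
\]
where $T=\nabla\varphi$ is the optimal map from $\sigma_s$ to $\bar\sigma$. Let us set
\[
a:=\frac\rho\B\,,\qquad b:=\frac\sigma\B=1+\varepsilon\,(a-1)\,,\qquad q:=\frac{\B(T)}{\bar\sigma(T)}\in(0,2]\,,\qquad z:=\frac{P(T)}P\,.
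\]
By the Monge--Amp\`ere equation~\cite{McCann}, the determinant of the almost everywhere Hessian of $\varphi$ is $J=b\,q\,z^{1/(1-p)}$. Since $\varphi$ is convex, $\Delta\varphi\ge d\,J^{1/d}$ in the sense of distributions, and thus
\[
-\int(x-T)\cdot\nabla\rho^p\le d\int\rho^p\,\big(1-J^{1/d}\big)\,.
\]
There is no contribution from infinity, because $\rho^p\lesssim P\sigma$ makes $\rho^p\,|x-T|/\jx$ integrable. We also have
\[
-x\cdot(x-T)\le\tfrac12\big(|T|^2-|x|^2\big)=\tfrac p{1-p}\,P\,(z-1)\,,\qquad\int\B^p\,b\,q\,z=\int\sigma\,\frac{\B^p}{\bar\sigma}(T)=\int\B^p\,.
\]
Altogether, $\mathsf Z'\le2\varepsilon\int\B^p\,\Gamma$ with
\[
\Gamma(a,q,z):=d\,a^p\,\big(1-(b\,q)^{1/d}z^{1/\eta}\big)+\frac p{1-p}\,a\,(z-1)+b\,q\,z-1\,.
\]

2) \emph{A pointwise estimate.} Let $K$ be given by Lemma~\ref{L:high}. Uniformly for $a\in[0,K]$,
\[
\Gamma(a,1,1)=-\varepsilon\,(a^p-1)\,(a-1)+O\big(\varepsilon^2(a-1)^2\big)\,.
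\]
We fix $\varepsilon$ so small that $\Gamma(a,1,1)\le-c\,(a-1)^2$ on $[0,K]$. With $\Xi:=(\sqrt z-1)^2+(q-1)^2$, we claim that
\[
\Gamma\le-c\,(a-1)^2+C\,\Xi\quad\text{if }a\le K\,,\qquad\Gamma\le C\,a\,(1+\Xi)\quad\text{if }a>K\,.
\]
The second bound follows from $\Gamma\lesssim(1+a)(1+z)$, and so does the first one when $\Xi\ge\frac14$. When $\Xi<\frac14$ and $a\le K$, the second derivatives of $\Gamma$ in $(q,z)$ are bounded. Its first derivatives at $q=z=1$ are
\[
\partial_q\Gamma=b-a^p\,b^{1/d}\,,\qquad\partial_z\Gamma=b+\frac{p\,a-a^p\,b^{1/d}}{1-p}\,,
\]
and both are $O(|a-1|)$. The claim follows from Taylor's formula and Young's inequality. In view of~\eqref{f}, it implies that
\[
\B^p\,\Gamma\le-c\,f(\rho)+C\,P\,\sigma\,\Xi+C\,P\,\rho\,\mathbf 1_{\rho>K\B}\,.
\]

3) \emph{Conclusion.} Since $\sqrt P$ is Lipschitz, $\int P\sigma\,(\sqrt z-1)^2\lesssim\mathsf Z$. Next we have $(q-1)^2\le2z\,(q-1)^2+2\,(\sqrt z-1)^2$ and, by~\eqref{f},
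\[
\int P\,\sigma\,z\,(q-1)^2=\int P\,\frac{(\bar\sigma-\B)^2}{\bar\sigma}\lesssim\F[v]\,.
\]
We have shown that
\[
\mathsf Z'+c\,\F[\rho_s]\le C\left(\mathsf Z+\F[v]+\int_{\rho_s>K\B}P\,\rho_s\right)\,.
\]
Gronwall's lemma and Lemma~\ref{L:high} complete the proof.\qed

\section{Large times}

It remains to bound $\D(s)$ for $s>s_1$. Here the two regimes behave differently.

\subsection{The fast diffusion case}

\begin{prop}\label{P:FD}
Let $p<1$. For any $u_0$ satisfying~\eqref{data}, with no condition on $k(0)$, we have $\D(s)\lesssim\F[\rho_0]$ for all $s>0$.
\end{prop}

\begin{proof}
Let $w$ be the solution to~\eqref{eq} whose initial datum $w_0$ is the symmetric decreasing rearrangement of $u_0$. It is radial and nonincreasing in $\xi=|x|$. The concentration comparison theorem~\cite{V05} gives $\int_{|x|<\xi}u(t)\le\int_{|x|<\xi}w(t)$ for all $\xi$, so the second moment of $w(t)$ is at most that of $u(t)$. Define $Y(t,\xi)$ by $\int_{|y|<Y}\B=\int_{|x|<\xi}w(t)$, and let $X(t,\cdot)$ be the inverse of $Y(t,\cdot)$. With the probability measure $dm:=|y|^2\B\,dy/(d\,\Es)$, we set
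\[
\zeta_t(y):=\frac{X(t,|y|)}{|y|}\,,\qquad\mathsf A(t):=\int\zeta_t^\mu\,dm\,.
\]
Then $\int\zeta_t^2\,dm\le e^{2s}(1+k(s))$, and $\mathsf A(t)\le e^{\mu s}(1+k(s))^{\mu/2}$ by Jensen's inequality. We shall use twice the following consequence of the arithmetic-geometric inequality: for positive increasing functions $\alpha$ and $\beta$,
\begin{equation}\label{AG}
\big(\alpha^{1-p}\beta^p\big)'\ge(\alpha')^{1-p}\,(\beta')^p\,.
\end{equation}
All integrands below are nonnegative, so that Tonelli's theorem justifies the computations.

\smallskip
1) We have $d\,\Es\,\mathsf A(t)=\mu\int_0^\infty\xi^{\mu-1}\big(\int_{|y|>Y}|y|^\eta\B\,dy\big)\,d\xi$. The time derivative of the inner integral is $-|\Sph|\,\xi^{d-1}Y^\eta\,\partial_\xi w^p\ge0$. Since $\mu+d-2=d\,p$,
\[
d\,\Es\,\mathsf A'=\mu\,|\Sph|\int_0^\infty w^p\,\partial_\xi\big(Y^\eta\,\xi^{dp}\big)\,d\xi\ge\mu\,d\int w\,\B(Y)^{p-1}=\mu\,d\,\Es\,.
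\]
Here we used~\eqref{AG} with $\alpha=Y^d$, $\beta=\xi^d$ and $\alpha'/\beta'=w/\B(Y)$. Hence $\mathsf A(t)\ge\mathsf A(0)+\mu t$.

\smallskip
2) At $t=0$, we apply~\eqref{AG} to the locally Lipschitz function $\alpha=X^d$ and to $\beta=\xi^d$. Now $\alpha'/\beta'=\B/w_0(X)$, so that
\[
\int u_0^p=\int w_0(X)^{p-1}\B\le\frac{|\Sph|}d\int_0^\infty\B^p\,\big(X^\eta\,\xi^{dp}\big)'\,d\xi=\Es\int\zeta_0^\eta\,dm\,.
\]

3) For a fixed $\theta\in(0,2)$, the function $1+\frac\theta2(\zeta^2-1)-\zeta^\theta$ is comparable to $(\zeta-1)^2$ on $[0,+\infty)$. We use this with $\theta=\mu$ and $\theta=\eta$. Since $\int\zeta_0^2\,dm\le1+k(0)$, Step~2 and~\eqref{Fk} give
\[
1+\frac\mu2\,k(0)-\mathsf A(0)\lesssim1+\frac\eta2\,k(0)-\int\zeta_0^\eta\,dm\lesssim\F[\rho_0]\,.
\]
Therefore
\[
\frac\mu2\,e^{\mu s}k(s)\ge e^{\mu s}\Big(\big(1+k(s)\big)^{\mu/2}-1\Big)\ge\mathsf A(t)-1-\mu t\ge\frac\mu2\,k(0)-C\,\F[\rho_0]\,,
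\]
and the result follows from~\eqref{k}.
\end{proof}

\subsection{The porous medium case}

\begin{prop}\label{P:PM}
If $p>1$, then for all $t>0$
\[
\int_0^t\N(t')\,dt'\lesssim\D(s)\lesssim\W(0)^2+\int_0^t\N(t')\,dt'\,.
\]
\end{prop}

\begin{proof}
We write $\N$, $\W$ and $\F$ for $\N(t)$, $\W(s)$ and $\F[\rho_s]$. Recall that $\lambda=R\,e^s$, $dt=e^{\mu s}ds$, $\W\lesssim e^{-s}$ and $\W^2\le2\F$. Fix a smooth cutoff function $\chi$, equal to $1$ for $|x|\le2R$ and to $0$ for $|x|\ge3R$. For a polynomial $H$, let $a_H(s):=\int\chi H\,(\rho_s-\B)$. Since $\chi H$ is Lipschitz, $|a_H|\le C_H\W$.

\smallskip
1) \emph{The lower bound.} The function $Q(t,\lambda):=\int(|x|-\lambda)_+^2\,u(t)$ satisfies
\begin{equation}\label{Q}
2\int_{|x|>\lambda}u^p\le\partial_tQ(t,\lambda)\le2d\int_{|x|>\lambda}u^p\,,\qquad Q(t,R\,e^s)\le e^{2s}\,\W^2\,.
\end{equation}
With $\lambda=R\,e^s$, both $Q(0,\lambda)$ and $\int_0^t\int_{|x|>\lambda}u^p$ are thus at most $e^{2s}\W^2$. In particular, $\int_{|x|>2\lambda}u_0\lesssim\W^2$. For $H\in\mathcal H$ we have $\int H\B=0$. We test~\eqref{eq} on $[0,t]$ with $(\chi H)(e^{-s}x)$, for a fixed $s$. The Laplacian of this function is $O(e^{-2s})$ and vanishes for $|x|<2\lambda$. Hence
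\begin{equation}\label{harm}
\left|a_H(s)-R^{\deg H}\int_{|x|<2\lambda}H(x/\lambda)\,u_0\right|\lesssim\W^2\,.
\end{equation}
It follows that $\N\lesssim\W^2\lesssim\F$, which gives the lower bound.

\smallskip
2) \emph{The mass outside $\Omega$.} We claim that for any $\varepsilon>0$,
\begin{equation}\label{tail}
\int(|x|-R)_+^2\,\rho_s\le R^2\,\N+\varepsilon\,\F
\end{equation}
if $s$ is large enough, depending only on $\varepsilon$, $d$ and $p$.

Let $\gamma(r):=\sup_{|x|\ge R}\rho_r^{p-1}$. The $\mathrm L^\infty$ estimate gives $\gamma(r)\lesssim1+r^{-d(p-1)/\mu}$, which is integrable near $0$. The functions $\rho_r$, $r\ge1$, have a modulus of continuity which does not depend on $u_0$, and $\int(|x|-R)_+^2\rho_r\lesssim e^{-2r}$. Hence $\gamma(r)\to0$ as $r\to+\infty$, uniformly in $u_0$.

Let $\delta>0$. By~\eqref{Q}, the mass of $u(t')$ in $\{|x|>(R+\delta)\,e^s\}$ is at most $\W^2/\delta^2$ for all $t'\le t$. Using~\eqref{Q} again, with the radius $(R+\delta)\,e^s$, we get
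\[
\int(|x|-R-\delta)_+^2\,\rho_s\le R^2\,\N+\frac{2d\,\W^2}{\delta^2}\int_0^se^{2(r-s)}\gamma(r)\,dr\,.
\]
The last integral tends to $0$ uniformly. Since $z_+^2\le2\delta\,z_++(z-\delta)_+^2$ and $\int(|x|-R)_+\rho_s\lesssim\F$ by~\eqref{f}, we obtain~\eqref{tail} by taking $\delta$ small and then $s$ large.

\smallskip
3) \emph{Reduction to finitely many modes.} On $\Omega$, the operator $-\LL$ is symmetric for the norm $\|\cdot\|$ and does not increase the degree of polynomials. It has an orthonormal basis $(e_j)_{j\ge0}$ of polynomial eigenfunctions, with eigenvalues $0=\nu_0<\nu_1\le\nu_2\le\dots$ If $H$ is harmonic and homogeneous of degree $l$, the eigenvalue associated with the leading term $|x|^{2i}H$ is
\[
l+2i+(p-1)\,i\,(2i+2l+d-2)\,,
\]
as found in~\cite{Seis}. Hence $\nu_1=1$ and $\nu_j\to+\infty$. The eigenvalue is at least $\mu$ if $i\ge1$. So the $e_j$ with $0<\nu_j\le\mu/2$ belong to the span of $\mathcal H$. We write $a_j:=a_{e_j}$.

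Let $h$ be given by Lemma~\ref{L:dual} for the pair $(\rho_s,\B)$, and let $c_j$ be its coefficients in this basis. We may assume that $c_0=0$. Bessel's inequality gives $\sum\nu_jc_j^2\le p\int|\nabla h|^2\B\le4p\,\W^2$. Thus $g:=h-\chi\sum_{j=1}^nc_je_j$ satisfies $\|g\|^2\le4p\,\W^2/\nu_{n+1}$.

Fix $\varepsilon$ and $n$. If $s$ is large, so that $\W$ is small, then $\nabla g$ is $3$-Lipschitz and, by compactness, $\|g\|_{C^1(\overline\Omega)}\le\varepsilon$. Let $\psi$ be equal to $g/\varepsilon$ in $\overline\Omega$ and constant along rays outside $\Omega$. It is $1$-admissible, and $|g-\varepsilon\psi|\le\varepsilon\,(|x|-R)_++\frac32(|x|-R)_+^2$. By Lemma~\ref{L:Young} with $\Lambda=\Lambda_0$ and by~\eqref{tail},
\[
\frac12\,\W^2\le\int h\,(\rho_s-\B)\le C\,\W\,\Big(\sum_{j=1}^na_j^2\Big)^{1/2}+C\,\varepsilon\,\F+\frac{C\,\W^2}{\varepsilon\,\nu_{n+1}}+C\,\N\,,
\]
where $C$ does not depend on $\varepsilon$ or $n$. We choose $n=n(\varepsilon)$ large enough and find that
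\begin{equation}\label{red}
\W^2\le C\,\Big(\varepsilon\,\F+\N+\sum_{j=1}^na_j^2\Big)\qquad\forall\,s\ge s_*\,,
\end{equation}
provided that $s_*$ is large enough in terms of $\varepsilon$, $d$ and $p$.

\smallskip
4) \emph{The upper bound.} If $0<\nu_j\le\mu/2$, then~\eqref{harm} gives $a_j^2\lesssim\N+\W^4\lesssim\N+e^{-s}\F$. If $\nu_j>\mu/2$, we notice that $(\LL+\nu_j)(\chi e_j)$ is Lipschitz, has compact support and vanishes on $\overline\Omega$. It is therefore bounded by $C_j|P|\,\mathbf 1_{\R^d\setminus\Omega}$. By~\eqref{weak} and~\eqref{f}, we get $|a_j'+\nu_ja_j|\le C_j\F$, whence
\[
\big(e^{\mu s}a_j^2\big)'+(2\nu_j-\mu)\,e^{\mu s}a_j^2\le C_j\,e^{-s}\,e^{\mu s}\F\,.
\]
In both cases, for $s\ge s_*$,
\[
\int_{s_*}^se^{\mu r}a_j(r)^2\,dr\le C_j\left(e^{\mu s_*}\W(0)^2+\int_0^t\N(t')\,dt'+e^{-s_*}\D(s)\right)\,.
\]
We insert this and~\eqref{red} in~\eqref{EVI2}, and we use $\W(r)\le\W(0)$ for $r\le s_*$. For all $s$, this yields
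\[
2\,\D(s)\le C_{n,s_*}\left(\W(0)^2+\int_0^t\N(t')\,dt'\right)+\big(C\,\varepsilon+C_n\,e^{-s_*}\big)\,\D(s)\,.
\]
We choose $\varepsilon$ small, which fixes $n$, and then $s_*$ large, so that the last term is absorbed.
\end{proof}

\section{Delays}

We can now collect the estimates and return to the delay.

\begin{proof}[Proof of Theorem~\ref{T1}]
By~\eqref{tauD}, we have to prove that $\D(s)\asymp\M(t)+\int_0^t\N$. We know from Proposition~\ref{P:PM} that $\int_0^t\N\lesssim\D(s)$, and this is trivial if $p<1$.

Assume first that $t\le\tau_0$, so that $s\le s_1$ and $t\asymp s$. Proposition~\ref{P:upper} gives $\D(s)\lesssim\M(t)$. Conversely, there is some $r\in(0,s]$ such that $s\,\F[\rho_r]\le\D(s)$. By Proposition~\ref{P:lower} at time $r$,
\[
\M(t)\le W_2^2(\rho_0,\rho_r)+t\,\F[\rho_r]\lesssim\D(s)\,.
\]
This proves~\eqref{main}, with or without the integral.

Assume now that $t\ge\tau_0$, and choose $r\in(0,s_1]$ such that $s_1\F[\rho_r]\le\D(s_1)$. By Proposition~\ref{P:lower} and~\eqref{Tal},
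\[
\M(\tau_0)\le\M(t)\le\W(0)^2\le2\,W_2^2(\rho_0,\rho_r)+2\,\W(r)^2\lesssim\D(s_1)\lesssim\M(\tau_0)\,.
\]
Hence $\M(t)\asymp\W(0)^2\asymp\D(s_1)\le\D(s)$, which gives the last assertion and the lower bound in~\eqref{main}. If $p>1$, the upper bound follows from Proposition~\ref{P:PM}. If $p<1$, we apply Proposition~\ref{P:FD} with $\rho_r$ as initial datum and get $\D(s)\le\D(r)+C\,\F[\rho_r]\lesssim\D(s_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We obtain~\eqref{total} by letting $t\to+\infty$ in~\eqref{main}. For~\eqref{sharp}, we drop the normalization $\tau_0=1/\mu$. Let $\kappa:=1-W_2^2(u_0,\U^{\tau_0})/(2d\,\Theta(0))$. Then $d\,\Theta(0)\,\kappa$ is the maximum of $\int x\cdot y\,d\pi$ over all plans $\pi$ between $u_0$ and $\U^{\tau_0}$. It is positive, because the product plan gives $0$ and is not optimal. With $\tau_1:=\kappa^\mu\tau_0$, the function $\U^{\tau_1}$ is the dilation of $\U^{\tau_0}$ by the factor $\kappa$, so that
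\[
W_2^2(u_0,\U^{\tau_1})=d\,\Theta(0)\,(1-\kappa^2)=\int|x|^2\,(u_0-\U^{\tau_1})\,.
\]
We rescale so that $\tau_1=1/\mu$, and this becomes $\W(0)^2=d\,\Es\,k(0)$. Since $1\le\mu<2$, we deduce from~\eqref{EVI2} that
\[
2\,\D(s)\le\W(0)^2\left(1+\frac{\mu-1}{2-\mu}\right)=\frac{\W(0)^2}\eta\,.
\]
By~\eqref{k}, $d\,\Es\,e^{\mu s}k(s)=\W(0)^2-2\eta\,\D(s)\ge0$, and therefore $\tau(t)\ge\tau_1$ for all $t$.

If $u_0=\U^a(\cdot-x_0)$, then $\kappa^2=\Theta_\star\,a^{2/\mu}/\Theta(0)$, that is, $\tau_1=a$. On the other hand, $\Theta(t)=\Theta_\star(t+a)^{2/\mu}+|x_0|^2/d$. Since $\mu<2$, this gives $\tau_\infty=a$.
\end{proof}

We close with three comments.
\begin{enumerate}
\item[(i)] If $p>1$, the integral in~\eqref{main} cannot be omitted for large times. For a translated Barenblatt profile with $x_0\neq0$, the function $\M$ is bounded, while $\tau(t)$ and $\int_0^t\N$ both grow like $|x_0|^2\,t^{1-2/\mu}$.
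\item[(ii)] If $p<1$, the right-hand side of~\eqref{cons} is nonincreasing. So the left-hand side at time $t$ is at most $C$ times its value at any earlier time. This is a Lipschitz stability estimate for the family of Barenblatt profiles in Wasserstein distance, and it also holds for $p<1-\frac1d$.
\item[(iii)] Except in~\eqref{sharp}, our constants are not optimal. The best constant in the lower bound of~\eqref{total} remains an open question, as does the best upper bound when $p<1-\frac1d$.
\end{enumerate}

\end{document}
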